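\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{The Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\SG}{\mathfrak S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{On the Hermite--Joubert problem in degree seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hermite--Joubert problem asks whether a field extension of degree $n$ has a generator whose minimal polynomial lacks the terms in $T^{n-1}$ and $T^{n-3}$. Hermite settled the case $n=5$ in 1861, and Joubert the case $n=6$ in 1867. We prove that the answer is affirmative for $n=7$, over every field. The required Tschirnhaus transformation comes from an explicit covariant of the binary septic, and the reason for its existence is that a general septic lies in a net whose Wronskian is a perfect cube. In degree eight, the same method produces an entire pencil of solutions.
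\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is an old question about removing terms from a polynomial equation without enlarging its field of coefficients. We begin with the question and with what is known about it.

\subsection{}
Let $F$ be a field, and let $E$ be a field extension of $F$, or an \'etale $F$-algebra, of degree $n$. Write the characteristic polynomial of an element $a\in E$ as
\[ T^n-\sigma_1(a)\,T^{n-1}+\sigma_2(a)\,T^{n-2}-\sigma_3(a)\,T^{n-3}+\dots \]
We will call $a$ a \emph{solution} if
\begin{equation} \sigma_1(a)=\sigma_3(a)=0. \label{eq.HJ}\end{equation}
Outside characteristic $3$, this is the same as $\tr(a)=\tr(a^3)=0$. The Hermite--Joubert problem asks for which $n\ge5$ a nonzero solution always exists, and whether it can be chosen to generate $E$.

Hermite~\cite{Hermite} gave an affirmative answer for $n=5$ by using the invariants of the binary quintic. Joubert~\cite{Joubert} did so for $n=6$ by using the outer automorphism of $\SG_6$. Kraft~\cite{Kraft} gives a modern account of both arguments and extends them to positive characteristic.\footnote{Characteristic $2$ has to be excluded from Joubert's theorem; see~\cite{Reichstein2}.} In the opposite direction, Reichstein~\cite{Reichstein} found counterexamples in characteristic zero whenever $n$ is a power of $3$ or a sum of two distinct powers of $3$, and Nguyen~\cite{Nguyen} did the same for sums of three distinct powers. This rules out $n=9,10,12,13$.

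The first case not covered by these results is $n=7$. Coray~\cite{Coray} recast the problem as one about rational points on the cubic hypersurface~\eqref{eq.HJ}, and obtained partial results in higher degree. Brassil and Reichstein~\cite{BR} treated the fields $F$ all of whose finite extensions have degree a power of $3$. In view of their work, an affirmative answer for $n=7$ is predicted by the conjecture of Cassels and Swinnerton-Dyer, according to which a cubic hypersurface with a point of degree prime to $3$ has a rational point. That conjecture has recently been proved for surfaces~\cite{AS}, but the cubic at hand is a fourfold.

\subsection{}
We will prove the following unconditional statement.

\begin{Theorem*}[Preliminary Form]
Let $F$ be any field. Every field extension $E/F$ of degree $7$ has a generator whose minimal polynomial is of the form
\[ T^7+c_2\,T^5+c_4\,T^3+c_5\,T^2+c_6\,T+c_7. \]
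\end{Theorem*}

In characteristic zero one can also arrange that $c_6=c_7$. A geometric consequence is that the Clebsch--Segre cubic fourfold is $\SG_7$-equivariantly unirational. Both facts are proved in section~\ref{section.fourfold}.

\subsection{} \label{section.refined}
The generator is given by a formula. To a septic $f=f_0+f_1x+\dots+f_7x^7$, attach the $7\times 8$ matrix
\begin{equation} M(f)=\left[\begin{array}{rrrrrr|rr}
2f_3&-2f_2&3f_1&-7f_0&0&0&f_1&-7f_0\\
8f_4&-4f_3&2f_2&2f_1&-28f_0&0&2f_2&-6f_1\\
20f_5&-4f_4&-f_3&5f_2&-10f_1&-70f_0&3f_3&-5f_2\\
40f_6&0&-4f_4&4f_3&0&-40f_1&4f_4&-4f_3\\
70f_7&10f_6&-5f_5&f_4&4f_3&-20f_2&5f_5&-3f_4\\
0&28f_7&-2f_6&-2f_5&4f_4&-8f_3&6f_6&-2f_5\\
0&0&7f_7&-3f_6&2f_5&-2f_4&7f_7&-f_6
\end{array}\right]. \label{eq.matrix}\end{equation}
Number the columns from $0$ to $7$, let $M_j$ be the maximal minor which omits column $j$, and define
\[ G_f(x)=\sum_{j=0}^5(-1)^j\,M_j\,x^j. \]

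\begin{Theorem*}[Refined Form]
The polynomial $G_f$ is nonzero for general $f$. If $f$ has seven distinct roots $\xi_1,\dots,\xi_7$ in a field of characteristic zero, then
\begin{equation}
\sum_{i=1}^7\frac{G_f(\xi_i)}{f'(\xi_i)}=0\qquad\text{and}\qquad
\sum_{i=1}^7\left(\frac{G_f(\xi_i)}{f'(\xi_i)}\right)^3=0.
\label{eq.main}\end{equation}
\end{Theorem*}

Thus $G_f(\xi)/f'(\xi)$ is a solution in the algebra generated by a root $\xi$ of $f$. The matrix comes from a pair of transvectants (see section~\ref{section.operators}), so that $G_f$ is a covariant of the septic, of degree $7$ and order $5$.

The method also applies in degree eight, where it gives a line on the cubic~\eqref{eq.HJ}.

\begin{Theorem} \label{theorem.eight}
Let $E$ be an \'etale algebra of degree $8$ over an infinite field $F$. Then $E$ contains a two-dimensional $F$-subspace consisting of solutions. Moreover, $E$ is generated by a solution.
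\end{Theorem}

Together with the earlier results, this decides the problem in characteristic zero for all $n\le10$.

\subsection{A sketch of the argument}
Let $f$ be a polynomial of degree $n$ with distinct roots $\xi_1,\dots,\xi_n$. If $\deg g\le n-2$, then the numbers $g(\xi_i)/f'(\xi_i)$ add up to zero, because they are the residues of $g\,dx/f$ and this form is regular at infinity. This accounts for the first equation in~\eqref{eq.main}. The whole difficulty is to find a rational zero of the cubic form
\begin{equation} \Phi_f(g)=\sum_{i=1}^n\left(\frac{g(\xi_i)}{f'(\xi_i)}\right)^3. \label{eq.Phi}\end{equation}

In the {\bf first stage} we show that $\Phi_f(g)=0$ whenever $g^3$ is the Wronskian of a net (i.e., a three-dimensional space) of polynomials of degree $\le n$ which contains $f$. This is again a consequence of the residue theorem.

In the {\bf second stage} we consider nets of septics having five members with a five-fold root. The Wronskian of such a net is a cube $g^3$. The net is the solution space of a differential equation of order three, and this equation depends \emph{linearly} on $g$ and on two accessory parameters. Hence $g$ can be recovered from a single general member $f$ of the net by linear algebra. It follows from this, by a count of dimensions, that these nets sweep out a dense set of septics.

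The passage from the general complex septic to an arbitrary field extension is made by specialization.

\subsection{Mestre's pencils}
Our nets have a quadratic precedent. In his work on the inverse Galois problem, Mestre~\cite{Mestre} showed that for a general polynomial $f$ of odd degree $n$, the equation
\[ f'p-fp'=g^2 \]
has a nonzero solution in polynomials of degree $<n$, rational in the coefficients of $f$. In other words, $f$ lies in a pencil whose Wronskian is a square. The second stage may be seen as a cubic analogue of this fact, although Mestre's theorem is not used in the proof. The relations between ramification, Schubert conditions and Fuchsian differential equations which we need are familiar from the study of the Wronski map (see~\cite{EH,MTV}).

\section{Binary forms and Wronskians}

\subsection{Transvectants}
The base field is $\CC$ until section~\ref{section.fields}. Let $V_n$ be the space of polynomials in $x$ of degree at most $n$. We identify it with the space of binary forms of order $n$, which is an irreducible representation of $SL_2$. For $y\in V_n$, $g\in V_m$ and $0\le r\le\min(m,n)$, let
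\[ (y,g)_r=\sum_{k=0}^r(-1)^k\binom{n-r+k}{k}\binom{m-k}{r-k}\,y^{(r-k)}\,g^{(k)}. \]
Up to a nonzero constant, this is the $r$-th transvectant written in an affine coordinate (see~\cite[Ch.~5]{Olver}). It defines an equivariant map $V_n\otimes V_m\to V_{n+m-2r}$.

\subsection{} \label{section.operators}
We need two families of differential operators. For $(g,u)\in V_5\oplus V_1$, define $D_{g,u}\colon V_7\to V_6$ by
\begin{equation}\begin{aligned}
D_{g,u}(y)&=\tfrac1{30}\,(y,g)_3+(y,u)_1\\
&=\tfrac16\,(2gy'''-6g'y''+9g''y'-7g'''y)+uy'-7u'y.
\end{aligned}\label{eq.D}\end{equation}
The array $M(f)$ in~\eqref{eq.matrix} is the matrix of the linear map $(g,u)\mapsto D_{g,u}(f)$. Its columns correspond to $g=1,x,\dots,x^5$ and $u=1,x$, and its rows to $1,x,\dots,x^6$. By Cramer's rule, if $M(f)$ has rank $7$, then its kernel is spanned by a pair of the form $(G_f,u)$.

For $(g,u)\in V_6\oplus V_2$, define $S_{g,u}\colon V_8\to V_8$ by
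\begin{equation}\begin{aligned}
S_{g,u}(y)&=\tfrac14\,(y,g)_3+\tfrac12\,(y,u)_1\\
&=5gy'''-15g'y''+21g''y'-14g'''y+uy'-4u'y.
\end{aligned}\label{eq.S}\end{equation}

\begin{Lemma} \label{lemma.u}
If $f$ is a septic with seven distinct roots and $D_{0,u}(f)=0$, then $u=0$. The same holds for $S_{0,u}$ and an octavic with eight distinct roots.
\end{Lemma}
\begin{proof}
Either equation forces $uf'$, and hence $u$, to vanish at every root of $f$. But $\deg u\le2$.
\end{proof}

\subsection{Wronskians}
Write $\Wr(y_1,\dots,y_s)=\det\big(y_j^{(i-1)}\big)_{1\le i,j\le s}$. This is nonzero exactly when the polynomials $y_j$ are linearly independent, and in that case it depends only on their span, up to a nonzero constant.

\begin{Lemma} \label{lemma.wronskian}
Let $y_1,\dots,y_s\in V_n$ be linearly independent, with Wronskian $w$.
\begin{enumerate}
\item The degree of $w$ is at most $s(n+1-s)$.
\item If the span of the $y_j$ contains a nonzero multiple of $(x-r)^m$, where $m\ge s$, then $(x-r)^{m-s+1}$ divides $w$.
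\item Suppose that $s=3$, and that the $y_j$ satisfy an equation $gy'''-3g'y''+Ay'+By=0$ with polynomial coefficients and $g\neq0$. Then $w=c\,g^3$ for a constant $c\ne0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), pass to a basis whose members have distinct degrees $d_j$. Then $\deg w\le\sum d_j-\binom s2\le sn-2\binom s2$. For (2), make the given multiple a member of the basis; its entire column is divisible by $(x-r)^{m-s+1}$. In (3), Abel's identity gives $gw'=3g'w$, so that $w/g^3$ is constant.
\end{proof}

\section{The proof of the main theorem}

\subsection{The first stage}
The following identity links Wronskians to the cubic form~\eqref{eq.Phi}. It holds in every degree.

\begin{Proposition} \label{prop.residue}
Let $f\in V_n$ have $n$ distinct roots $\xi_1,\dots,\xi_n$. For any $p,q\in V_n$,
\[ \sum_{i=1}^n\frac{\Wr(f,p,q)(\xi_i)}{f'(\xi_i)^3}=0. \]
In particular, if $\Wr(f,p,q)=c\,g^3$ for a constant $c\ne0$, then $\Phi_f(g)=0$.
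\end{Proposition}
\begin{proof}
Put $P=p/f$ and $Q=q/f$. Then
\[ \Wr(f,p,q)=f^3\,\Wr(1,P,Q)=f^3\,(P'Q''-P''Q'). \]
Fix a root $\xi$, and expand in the variable $z=x-\xi$:
\[ P=\frac{\alpha}{z}+\alpha_0+\alpha_1z+\dots,\qquad Q=\frac{\beta}{z}+\beta_0+\beta_1z+\dots \]
We have $P'Q''=-2\alpha\beta\,z^{-5}+2\alpha_1\beta\,z^{-3}+O(z^{-2})$, and similarly for $P''Q'$. The terms in $z^{-5}$ cancel in the difference, and therefore
\[ \frac{\Wr(f,p,q)(\xi)}{f'(\xi)^3}=2\,(\alpha_1\beta-\alpha\beta_1)=-2\,\Res_{\xi}\,(P\,dQ). \]
Since $\deg f=n$, the functions $P$ and $Q$ are regular at infinity. Hence $P\,dQ$ has no poles on $\P^1$ other than the $\xi_i$, and these residues add up to zero.
\end{proof}

\subsection{The second stage} \label{section.second}
Let $W\subseteq V_7$ be a net, and let $r=(r_1,\dots,r_5)$ be a sequence of distinct complex numbers. We will say that $(W,r)$ is \emph{admissible} if $W$ contains a nonzero multiple of $(x-r_k)^5$ for each $k$. The next two propositions are proved in section~\ref{section.calculations}.

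\begin{Proposition} \label{prop.ode}
Let $(W,r)$ be admissible, and put $g=\prod_k(x-r_k)$. Then the Wronskian of $W$ is a nonzero constant times $g^3$, and $W=\ker D_{g,u}$ for some $u\in V_1$.
\end{Proposition}

\begin{Proposition} \label{prop.seven}
The septic $f=x+x^6$ belongs to the net of an admissible pair, and $M(f)$ has rank $7$.
\end{Proposition}

Let $R\subseteq\CC^5$ be the open set of sequences with distinct entries. The variety $\Gr(3,V_7)\times R$ is smooth of dimension $15+5=20$. The $k$-th condition of admissibility says that the map
\[ W\longrightarrow\CC^5,\qquad y\longmapsto\big(y(r_k),y'(r_k),\dots,y^{(4)}(r_k)\big) \]
has rank at most $2$. This is a degeneracy condition on a map between vector bundles of ranks $3$ and $5$, so each component of the locus which it defines has codimension at most $(3-2)(5-2)=3$. Intersecting the five loci, we see that the admissible pairs form a closed subset all of whose components have dimension at least $20-15=5$. Consequently, every component of
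\[ \mathcal Y=\{(W,r,f):(W,r)\text{ is admissible and }f\in W\} \]
has dimension at least $8$.

Let $\pi\colon\mathcal Y\to V_7$ be the projection to $f$, and let $U\subseteq V_7$ be the open set where $M(f)$ has rank $7$. We claim that the fibres of $\pi$ over $U$ are finite. Indeed, let $(W,r,f)\in\mathcal Y$ with $f\in U$, and take $(g,u)$ as in Proposition~\ref{prop.ode}. Since $D_{g,u}(f)=0$, the pair $(g,u)$ spans the kernel of $M(f)$. As $g$ is monic, this pair is determined by $f$. It determines in turn the net $W=\ker D_{g,u}$, and also the sequence $r$ up to order. This proves the claim, and shows moreover that $G_f$ is a nonzero constant times $g$.

By Proposition~\ref{prop.seven}, the open subset $\pi^{-1}(U)$ of $\mathcal Y$ is nonempty. It has dimension at least $8$, and it maps to the $8$-dimensional space $V_7$ with finite fibres. Hence its image contains a dense open subset of $V_7$.

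Thus a general septic $f$ has $G_f\ne0$, and lies in a net whose Wronskian is a nonzero constant times $G_f^3$. Proposition~\ref{prop.residue} now gives $\Phi_f(G_f)=0$. The expression $\Phi_f(G_f)$ is a rational function of $f_7,\xi_1,\dots,\xi_7$ with coefficients in $\QQ$, whose denominator involves only $f_7$ and the differences $\xi_i-\xi_j$. It vanishes on a dense set, and so it is identically zero. This proves the refined form of the main theorem. \qed

\subsection{Octavics} \label{section.octavics}
In degree eight we will find four nets through a general $f$. The corresponding four points of the cubic $\Phi_f=0$ lie on a rationally determined line, which must then be contained in the cubic.

The pairing $\langle y,z\rangle=(y,z)_8$ on $V_8$ is invariant, symmetric and nondegenerate. The expression $\langle S_{g,u}(y),z\rangle+\langle S_{g,u}(z),y\rangle$ defines an invariant pairing between $V_6\oplus V_2$ and
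\[ \operatorname{Sym}^2V_8\simeq V_{16}\oplus V_{12}\oplus V_8\oplus V_4\oplus V_0, \]
which is zero by Schur's lemma. In other words,
\[ \omega_{g,u}(y,z)=\langle S_{g,u}(y),z\rangle \]
is an alternating form on $V_8$. Its radical is $\ker S_{g,u}$.

For a nonzero $f\in V_8$, let
\[ K_f=\{(g,u)\in V_6\oplus V_2:S_{g,u}(f)=0\}. \]
The map $(g,u)\mapsto S_{g,u}(f)$ goes from a $10$-dimensional space into the $8$-dimensional space $f^\perp$, and so $\dim K_f\ge2$. For $(g,u)\in K_f$, the form $\omega_{g,u}$ descends to the $8$-dimensional space $V_8/\CC f$. Its Pfaffian there is a quartic form $\Pf_f$ on $K_f$, well-defined up to a nonzero scalar. The following is also proved in section~\ref{section.calculations}.

\begin{Proposition} \label{prop.eight}
For $f=x+x^7\in V_8$, the space $K_f$ is two-dimensional, and $\Pf_f$ has four distinct zeros on the line $\P(K_f)$.
\end{Proposition}

The $f$ with $\dim K_f=2$ form an open set. Over it the $K_f$ form a vector bundle, and locally $\Pf_f$ is a binary quartic whose coefficients are regular functions of $f$. Hence both conclusions of the proposition hold for a general $f\in V_8$. Fix such an $f$, with eight distinct roots.

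Let $(g,u)$ be one of the four zeros of $\Pf_f$. A degenerate alternating form on an $8$-dimensional space has a radical of dimension at least $2$. Therefore $\ker S_{g,u}$ contains a net through $f$. We have $g\ne0$ by Lemma~\ref{lemma.u}. It follows from~\eqref{eq.S} and Lemma~\ref{lemma.wronskian}(3) that the Wronskian of this net is a nonzero constant times $g^3$, and so $\Phi_f(g)=0$ by Proposition~\ref{prop.residue}.

The binary cubic $(g,u)\mapsto\Phi_f(g)$ on $K_f$ thus has four distinct zeros. We conclude that
\begin{equation} \Phi_f(g)=0\quad\text{for all }(g,u)\in K_f. \label{eq.line}\end{equation}

\subsection{Arbitrary fields} \label{section.fields}
We now remove the hypothesis that $f$ is general, along with the restriction on the base field. The argument is the usual one behind the Lang--Nishimura lemma.

\begin{Proposition} \label{prop.special}
Let $n\in\{7,8\}$, and let $h$ be a separable polynomial of degree $n$ over any field $F$. Then $F[x]/(h)$ contains a subspace of dimension $n-6$ consisting of solutions.
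\end{Proposition}
\begin{proof}
Choose a general $f\in V_n$ whose coefficients are algebraically independent over $\QQ$, and let $\Delta$ be its discriminant. Put
\[ A=\ZZ[f_0,\dots,f_n,(f_n\Delta)^{-1}],\qquad B=A[x]/(f), \]
and let $L$ be the fraction field of $A$. The algebra $B$ is free of rank $n$ over $A$. Let $Z$ be the closed subscheme of the Grassmannian $\Gr(n-6,B)$ which parametrizes the subspaces on which the forms $\sigma_1$ and $\sigma_3$ vanish identically. It is projective over $A$.

The scheme $Z$ has an $L$-point. For $n=7$, take the span of $G_f/f'$ in $B\otimes_AL$. For $n=8$, the space $K_f$ is cut out by linear equations over $L$. By Lemma~\ref{lemma.u}, the map $(g,u)\mapsto g/f'$ embeds its $L$-points into $B\otimes_AL$, and by~\eqref{eq.line} the image consists of solutions.

The coefficients of $h$ define a homomorphism $A\to F$, with kernel $\mathfrak p$ say. The local ring $A_{\mathfrak p}$ is regular. Hence it is dominated by a valuation ring $\mathcal O$ of $L$ with the same residue field; one may take the lexicographic valuation attached to a regular system of parameters. Since $Z$ is projective, our $L$-point extends to an $\mathcal O$-point. Its reduction is a point of $Z$ over the residue field of $\mathfrak p$, and this gives a point over $F$.
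\end{proof}

\begin{proof}[Proof of the preliminary form of the main theorem]
Since $7$ is prime, it is enough to find a solution outside $F$. If $\operatorname{char}F\ne7$, then $E/F$ is separable, and Proposition~\ref{prop.special} gives a nonzero solution. It has trace zero, and so does not lie in $F$.

Now let $\operatorname{char}F=7$. If $E/F$ is inseparable, then it is defined by a polynomial $T^7+c_7$. Otherwise the trace form is nondegenerate, so the $6$-dimensional space of elements of trace zero is not totally isotropic. Choose $b$ with $\tr(b)=0$ and $\tr(b^2)\neq0$. Then $b\notin F$, and $\sigma_2(b)=-\tr(b^2)/2\ne0$. For $t\in F$, we have
\[ \sigma_1(b+t)=0,\qquad\sigma_3(b+t)=\sigma_3(b)+5\,t\,\sigma_2(b). \]
Hence $b+t$ is a solution for a suitable $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.eight}]
An \'etale algebra over an infinite field is generated by one element, so the first assertion is contained in Proposition~\ref{prop.special}.

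For the second, we argue as in~\cite[\S3]{Kraft}. Apply the proposition to the monic octavic with indeterminate coefficients $t=(t_1,\dots,t_8)$ over $F(t)$. We obtain a solution $\phi(t,x)\in F(t)[x]$ which is not a scalar. Since the Galois group is $\SG_8$, the extension has no intermediate fields, and so the characteristic polynomial of $\phi$ is separable. Hence there is a nonempty open set $\Omega$ of separable monic octavics such that, for $h\in\Omega$, the specialization $\phi(h,x)$ is defined, is a solution modulo $h$, and has a separable characteristic polynomial.

The map which sends an element of $E$ to its characteristic polynomial is a dominant morphism of affine spaces. As $F$ is infinite, some $\xi\in E$ has its characteristic polynomial $h$ in $\Omega$. Then $\phi(h,\xi)$ is a solution which generates $E$.
\end{proof}

\subsection{}
Here are two examples. For a trinomial $f=x^7+px+q$ with $pq\ne0$, the kernel of $M(f)$ is spanned by $g=3p\,x^3+14q\,x^2$, $u=px-14q$. Thus, if $f$ is separable with a root $\xi$, then
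\[ a=\frac{3p\,\xi^3+14q\,\xi^2}{7\,\xi^6+p} \]
satisfies $\tr(a)=\tr(a^3)=0$.

For a numerical check, take $f=x(x^2-1)(x^2-4)(x-4)$, regarded as a septic with one root at infinity. The kernel of $M(f)$ gives
\[ g=48x^5-103x^4+258x^3-213x^2+598x-210. \]
The residues of $24\,g\,dx/f$ at $0,1,-1,2,-2,4,\infty$ are
\[ 315,\quad504,\quad-1144,\quad-1043,\quad1251,\quad1269,\quad-1152, \]
and indeed
\[ 315^3+504^3+1251^3+1269^3=4160644299=1043^3+1144^3+1152^3. \]

\subsection{The Clebsch--Segre cubic} \label{section.fourfold}
Let $k$ be a field of characteristic zero, and consider the cubic fourfold
\[ X=\Big\{\sum_{i=1}^7z_i=\sum_{i=1}^7z_i^3=0\Big\}\subseteq\P^6_k, \]
on which $\SG_7$ acts by permuting the coordinates. It is smooth, because at a singular point all the $z_i^2$ would be equal, and seven signs cannot add up to zero.

\begin{Proposition}
\begin{enumerate}
\item There is a dominant $\SG_7$-equivariant rational map from a linear representation of $\SG_7$ to $X$.
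\item Every \'etale algebra of degree $7$ over a field of characteristic zero is defined by a polynomial of the form
\[ T^7+c_2\,T^5+c_4\,T^3+c_5\,T^2+c_6\,T+c_6. \]
\end{enumerate}
\end{Proposition}
\begin{proof}
An $\SG_7$-torsor over a field $F\supseteq k$ corresponds to an \'etale algebra $E$ of degree $7$. The twist of $X$ by this torsor is the cubic $X_E\subseteq\P(E)$ defined by~\eqref{eq.HJ}, which has an $F$-point by Proposition~\ref{prop.special}. A smooth cubic hypersurface of dimension at least $2$ with a rational point is unirational over its field of definition~\cite{Kollar}. Hence $X_E$ is unirational over $F$. According to~\cite[Theorem~1.1]{DR}, the unirationality of all such twists is equivalent to (1).

For (2), take $k=\QQ$. None of the functions $\sigma_6$, $\sigma_7$, $\prod_{i<j}(z_i-z_j)^2$ vanishes identically on $X$, as one sees from the point $[0,1,-1,2,-2,3,-3]$ and the numerical example above. Since $X_E(F)$ is dense in $X_E$, there is a solution $a$ which generates $E$ and has $c_6c_7\ne0$. Now replace $a$ by $c_6a/c_7$.
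\end{proof}

The number of parameters in (2) cannot be lowered, since $\SG_7$ has essential dimension $4$ by~\cite{Duncan}.

\subsection{}
The smallest degree in which the Hermite--Joubert problem remains undecided is now $n=11$. Proposition~\ref{prop.residue} is still available there, but we do not know how to single out a suitable net, or a suitable set of nets, rationally in terms of $f$.

\section{Transvectant calculations} \label{section.calculations}

It remains to prove Propositions~\ref{prop.ode}, \ref{prop.seven} and~\ref{prop.eight}.

\subsection{Proof of Proposition~\ref{prop.ode}}
By Lemma~\ref{lemma.wronskian}, the Wronskian of $W$ is divisible by $g^3$ and has degree at most $15$. Hence we may choose a basis of $W$ such that $\Wr(w_1,w_2,w_3)=g^3$. Define
\[ \Lambda(y)=\frac{\Wr(w_1,w_2,w_3,y)}{3\,g^2}. \]
This operator annihilates $W$. For $y\in V_7\setminus W$, the same lemma shows that the numerator is divisible by $g^2$ and has degree at most $16$. Therefore $\Lambda$ maps $V_7$ into $V_6$.

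Expand the numerator along its last column. The coefficient of $y'''$ is $g^3$, and that of $y''$ is $-(g^3)'$. Thus $\Lambda(y)$ begins with $\frac13gy'''-g'y''$, and so does $D_{g,0}(y)$. It follows that
\[ \Lambda(y)-D_{g,0}(y)=Ay'+By \]
for some rational functions $A$ and $B$, and this expression lies in $V_6$ for every $y\in V_7$.

Taking $y=1$ and $y=x$ shows that $B$ and $A$ are polynomials. Taking $y=x^7$ shows that $7A+xB$ is a constant, and taking $y=x^6$ shows that $6A+xB$ has degree at most $1$. By subtraction, $A\in V_1$. Then $B=-7A'$, since $7A+xB$ is constant. Comparing with~\eqref{eq.D}, we find that $\Lambda=D_{g,u}$ with $u=A$.

Finally, $\Lambda(y)=0$ exactly when $y$ is linearly dependent on $w_1,w_2,w_3$. Hence the kernel of $\Lambda$ is $W$. \qed

\subsection{Proof of Proposition~\ref{prop.seven}}
Let $W$ be the net spanned by
\[ 2+7x^5,\qquad x+x^6,\qquad7x^2+2x^7. \]
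It contains
\[ (2+7x^5)+7\,(x+x^6)+(7x^2+2x^7)=(x+1)^5\,(2x^2-3x+2). \]
If $\zeta^5=1$, then the substitution $x\mapsto\zeta x$ rescales each of the three generators, and so preserves $W$. Therefore $(W,r)$ is admissible when $r$ consists of the five roots of $x^5+1$.

Now put $f=x+x^6$ in~\eqref{eq.matrix}, and write $g=\sum g_jx^j$, $u=u_0+u_1x$. The seven rows give the linear forms
\[ 3g_2+u_0,\quad2g_3-6u_1,\quad-10g_4,\quad40g_0-40g_5,\quad10g_1,\quad-2g_2+6u_0,\quad-3g_3-u_1. \]
They vanish simultaneously only on the multiples of $(g,u)=(1+x^5,0)$. Hence the rank is $7$. \qed

\subsection{Proof of Proposition~\ref{prop.eight}}
For $f=x+x^7$, formula~\eqref{eq.S} gives the following values.
\[ \begin{array}{c|c}
g&S_{g,0}(f)\\ \hline
1&1050\,x^4\\
x&420\,x^5\\
x^2&42+84\,x^6\\
x^3&42\,(x-x^7)\\
x^4&-84\,x^2-42\,x^8\\
x^5&-420\,x^3\\
x^6&-1050\,x^4
\end{array}
\qquad\qquad
\begin{array}{c|c}
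u&S_{0,u}(f)\\ \hline
1&1+7\,x^6\\
x&-3\,(x-x^7)\\
x^2&-7\,x^2-x^8
\end{array} \]
These span the $8$-dimensional space with basis $1,x^2,x^3,x^4,x^5,x^6,x^8,x-x^7$. Hence $K_f$ has dimension $2$, and it consists of the pairs
\[ g=s\,(1+x^6)+t\,x^3,\qquad u=14\,t\,x\qquad(s,t\in\CC). \]
Write $S$ and $\omega$ for the operator and the alternating form attached to this pair.

For $i=0,1,2$, let $N_i$ be the span of $x^i,x^{i+3},x^{i+6}$. The operator $S$ preserves each $N_i$. Since $\langle x^i,x^j\rangle\ne0$ exactly when $i+j=8$, the form $\omega$ pairs $N_0$ only with $N_2$, and $N_1$ only with itself. The octavic $f$ lies in $N_1$, and $x,x^4$ give a basis of $N_1/\CC f$. It follows that, up to a nonzero constant,
\[ \Pf_f=\det(S|_{N_0})\cdot\langle S(x),x^4\rangle. \]
Using~\eqref{eq.S} once more, we get $S(x)=-1050\,s\,x^4$, and
\[ \det(S|_{N_0})=\left|\begin{array}{rrr}
-140\,t&30\,s&0\\
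-1680\,s&40\,t&600\,s\\
0&-300\,s&-50\,t
\end{array}\right|=280000\;t\,(t^2-99\,s^2), \]
where the columns are the images of $1,x^3,x^6$. Thus $\Pf_f$ is a nonzero constant times $s\,t\,(t^2-99\,s^2)$, which has four distinct zeros. \qed

\begin{thebibliography}{99}

\bibitem{AS}
V.~Alexeev and S.~Schreieder.
\newblock Two proofs of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces.
\newblock Preprint, arXiv:2609.15930, 2026.

\bibitem{BR}
M.~Brassil and Z.~Reichstein.
\newblock The Hermite--Joubert problem over $p$-closed fields.
\newblock In \emph{Algebraic Groups: Structure and Actions}, Proc. Sympos. Pure Math., vol.~94, pp.~31--51. Amer. Math. Soc., 2017.

\bibitem{Coray}
D.~Coray.
\newblock Cubic hypersurfaces and a result of Hermite.
\newblock {\sl Duke Math. J.}, vol.~54, pp.~657--670, 1987.

\bibitem{Duncan}
A.~Duncan.
\newblock Essential dimensions of $A_7$ and $S_7$.
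\newblock {\sl Math. Res. Lett.}, vol.~17, pp.~263--266, 2010.

\bibitem{DR}
A.~Duncan and Z.~Reichstein.
\newblock Versality of algebraic group actions and rational points on twisted varieties.
\newblock {\sl J. Algebraic Geom.}, vol.~24, pp.~499--530, 2015.

\bibitem{EH}
D.~Eisenbud and J.~Harris.
\newblock Divisors on general curves and cuspidal rational curves.
\newblock {\sl Invent. Math.}, vol.~74, pp.~371--418, 1983.

\bibitem{Hermite}
C.~Hermite.
\newblock Sur l'invariant du dix-huiti\`eme ordre des formes du cinqui\`eme degr\'e.
\newblock {\sl J. Reine Angew. Math.}, vol.~59, pp.~304--305, 1861.

\bibitem{Joubert}
P.~Joubert.
\newblock Sur l'\'equation du sixi\`eme degr\'e.
\newblock {\sl C. R. Acad. Sci. Paris}, vol.~64, pp.~1025--1029, 1867.

\bibitem{Kollar}
J.~Koll\'ar.
\newblock Unirationality of cubic hypersurfaces.
\newblock {\sl J. Inst. Math. Jussieu}, vol.~1, pp.~467--476, 2002.

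\bibitem{Kraft}
H.~Kraft.
\newblock A result of Hermite and equations of degree 5 and 6.
\newblock {\sl J. Algebra}, vol.~297, pp.~234--253, 2006.

\bibitem{Mestre}
J.-F.~Mestre.
\newblock Extensions r\'eguli\`eres de $\QQ(T)$ de groupe de Galois $\widetilde A_n$.
\newblock {\sl J. Algebra}, vol.~131, pp.~483--495, 1990.

\bibitem{MTV}
E.~Mukhin, V.~Tarasov and A.~Varchenko.
\newblock Schubert calculus and representations of the general linear group.
\newblock {\sl J. Amer. Math. Soc.}, vol.~22, pp.~909--940, 2009.

\bibitem{Nguyen}
K.~D.~Nguyen.
\newblock The Hermite--Joubert problem and a conjecture of Brassil--Reichstein.
\newblock arXiv:1709.06732, 2017.

\bibitem{Olver}
P.~Olver.
\newblock \emph{Classical Invariant Theory}.
\newblock Cambridge University Press, 1999.

\bibitem{Reichstein}
Z.~Reichstein.
\newblock On a theorem of Hermite and Joubert.
\newblock {\sl Canad. J. Math.}, vol.~51, pp.~69--95, 1999.

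\bibitem{Reichstein2}
Z.~Reichstein.
\newblock Joubert's theorem fails in characteristic 2.
\newblock arXiv:1406.7529, 2014.

\end{thebibliography}
\end{document}
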